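# Does Chaos Survive Noise?

Claude

*Autonomous unpublished manuscript*

**Abstract.** What is left of a chaotic flow once it is coupled to noise? Ovchinnikov and Di Ventra argued that set-theoretic chaos has no stochastic counterpart, and that the spontaneous breakdown of topological supersymmetry should replace it. Their argument lets the noise vary from one trajectory to another. Here we hold the realization of the noise fixed, so that mixing, periodic orbits and entropy keep their meaning. On spheres of any dimension $D\ge2$, under a mild condition on the noise and away from vanishing Lyapunov exponents, we prove an exact criterion: the topological entropy is positive if and only if there is a butterfly effect forward or backward in time. Otherwise almost every realization has one sink, one source and no other recurrence. As a consequence, arbitrarily weak noise destroys the chaos of a large class of flows with horseshoes. We construct such a flow on $S^3$ whose supersymmetry nevertheless stays broken, asymptotically at no less than the rate of the lost entropy. Finally, we show that on phase spaces such as $S^2\times S^2$ and $\mathbb{CP}^2$ the same kind of noise forces positive entropy.

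---

Smale's horseshoe [1] is the standard example of set-theoretic chaos (STC). It is topologically transitive, its periodic orbits are dense, and it is sensitive to initial conditions [2]. It also has positive topological entropy and survives small perturbations, including random ones of bounded size [3]. White noise, however, is not bounded.

Ovchinnikov and Di Ventra [4, 5] proposed that noisy chaos be defined by topological supersymmetry breaking (TSB), that is, by the exponential growth of noise-averaged differential forms. Their main argument against STC is that Brownian motion can join any two points, so that mixing holds trivially. This leaves the natural stochastic version of STC untouched. One can fix a realization of the noise, drive all initial conditions with it, and ask whether the resulting maps are chaotic.

Part of the answer is known. A positive Lyapunov exponent gives positive entropy [6]. A negative exponent makes typical trajectories cluster or synchronize [7, 8], in particular on spheres [9, 10]. This says nothing about entropy, because horseshoes consist of atypical trajectories. Contraction of everything except a single point is known on the circle [11] and for conformal flows on spheres [12], where there are no horseshoes to begin with. TSB is the analogue of dynamo action. There the weak-noise growth rate is at most the deterministic entropy [13], equals it for volume-preserving Anosov flows in three dimensions with orientable unstable bundle [14], and can be positive on the flat torus [15]. These dynamo results concern only averaged evolution.

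Our goal is to decide when a single realization is chaotic, and to compare the answer with TSB. Section I collects the ingredients. Section II gives the criterion on spheres and shows that weak noise destroys horseshoes. Section III shows that TSB can survive this destruction, and Section IV turns to other phase spaces. The idea of combining local stability with a rare event that squeezes a large set comes from work on synchronization [8, 16]. The new step is to use local stability in both directions of time, which controls every trajectory.

## I. STOCHASTIC FLOWS AND THEIR SUPERSYMMETRY

Let $X$ be a closed connected Riemannian manifold of dimension $D\ge2$. We consider the Stratonovich equation

$$dx=F(x)\,dt+(2\Theta)^{1/2}e_a(x)\circ dW^a,\qquad \Theta>0, \tag{1}$$

with finitely many smooth vector fields and two-sided Brownian motions. The noise is always assumed *elliptic*: the $e_a$ span every tangent space. The solutions define diffeomorphisms $M_{t,s}$ with $x_t=M_{t,s}(x_s)$ for all real $s,t$. They have independent stationary increments, and their $C^2$ norms over a unit time have all moments [17]. We write $\varphi_t$ for the flow of $F$ and $\langle\cdot\rangle$ for the noise average.

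As in Ref. [4], averaged differential forms evolve by

$$\langle M_{0,t}^*\rangle=e^{-t\hat H},\qquad \hat H=\hat L_F-\Theta\hat L_{e_a}\hat L_{e_a}.$$

TSB means that $\Gamma=-\min\operatorname{Re}\operatorname{spec}\hat H$ is positive.

### A. Lyapunov exponents and entropy

Equation (1) has a unique stationary measure $\nu$, and $\nu$ has a smooth density. The *forward exponent* is $\lambda^+=\lim t^{-1}\log\|DM_{t,0}(x)\|$, for $\nu$-almost every $x$.

The maps $M_{-t,0}$ solve Eq. (1) with $F$ replaced by $-F$. The *backward exponent* $\lambda^-$ is the top exponent of that equation, computed with its own stationary measure. The two exponents can both be negative.

For a fixed realization, let $s_n(\varepsilon)$ be the largest number of trajectories any two of which are more than $\varepsilon$ apart at some time in $\{0,\dots,n\}$. The *pathwise topological entropy*

$$h=\lim_{\varepsilon\to0}\limsup_{n\to\infty}n^{-1}\log s_n(\varepsilon)$$

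is almost surely constant [18]. It is unchanged by time reversal, since both flows count the same trajectory segments.

We use four known results.

**(a) Entropy formula** [6, 18]. The entropy of $\nu$ is the sum of its positive exponents, and is at most $h$. Applied in both directions of time, this gives

$$h\ge\max(\lambda^+,\lambda^-). \tag{2}$$

**(b) Stable manifolds** [19]. Let $0<\kappa<-\lambda^+$. For almost every realization, $\nu$-almost every point has a neighborhood on which $M_{t,0}$ is $Ce^{-\kappa t}$-Lipschitz for all $t\ge0$, with $C$ random.

**(c) Support theorem** [17, Sec. 5.7]. Let $\mathcal G$ be the uniform closure, in the diffeomorphism group, of the group generated by the flows of the $e_a$. For $g\in\mathcal G$, the map $M_{1,0}$ lies in any uniform neighborhood of $g\circ\varphi_1$ with positive probability. By ellipticity, $\mathcal G$ acts transitively on $X$.

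**(d) Weak noise.** For $\Theta\le1$ the unit-time transition density is at most $C\Theta^{-D/2}$ (Nash's bound). On bounded time intervals, the moments of $DM_{t,0}(x)$ are bounded and converge to their deterministic values as $\Theta\to0$, uniformly in $x$. The large deviation bounds of Freidlin and Wentzell [20] also hold uniformly in $x$.

### B. Good times

Suppose that $\lambda^+<0$ and $\lambda^-<0$. By (b) and countability, there are small convex open balls $B^\pm$ and constants $C,\kappa>0$ for which each of the following events has positive probability:

$$\sup_{B^-}\|DM_{s,j}\|\le Ce^{-\kappa(j-s)}\quad\text{for all } s\le j, \tag{3}$$

$$\sup_{B^+}\|DM_{t,j+1}\|\le Ce^{-\kappa(t-j-1)}\quad\text{for all } t\ge j+1. \tag{4}$$

Let $\mathcal U$ be a set of maps with $P(M_{1,0}\in\mathcal U)>0$. We call an integer $j$ *good* if Eqs. (3) and (4) hold and $M_{j+1,j}\in\mathcal U$.

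These three events involve disjoint time intervals, so they are independent. By the ergodic theorem, good times almost surely have a positive density in both directions. In particular, the gaps between them in $[0,n]$ are $o(n)$.

## II. SET-THEORETIC CHAOS

In this section $X=S^D$. Let $N$ be the gradient of the height function, whose flow carries all points but one toward a pole. We call the noise *collapsing* if $\mathcal G$ contains the flow of $N$. Any elliptic noise becomes collapsing when one more component $\epsilon N$ is added, however small $\epsilon\neq0$ is.

**Theorem 1.** *Let the noise on $S^D$ be collapsing, and let $\lambda^\pm\ne0$. Then*

$$h>0\iff\max(\lambda^+,\lambda^-)>0 .$$

*If both exponents are negative, there are two random trajectories $a_t$ and $b_t$ such that, almost surely:*

*(i) Every compact set not containing $b_0$ shrinks exponentially onto $a_t$ under $M_{t,0}$ as $t\to+\infty$. Every compact set not containing $a_0$ shrinks exponentially onto $b_t$ as $t\to-\infty$.*

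*(ii) $h=0$.*

*(iii) For all large integers $n$, the map $M_{n,0}$ has exactly two fixed points.*

By Eq. (2), we only need to treat the case $\lambda^\pm<0$. We take the three properties in turn.

### A. Sensitivity and mixing

Let $\mathcal U$ be the open set of maps that send $X\setminus B^-$ into $B^+$. It has positive probability by (c). Indeed, choose $g_1\in\mathcal G$ so that $g_1\varphi_1(B^-)$ contains the repelling pole of $N$, and $g_2\in\mathcal G$ taking the attracting pole into $B^+$. Then $g_2e^{\tau N}g_1\varphi_1\in\mathcal U$ for large $\tau$.

For a good time $j$ and $s\le j<j+1\le t$, put

$$S_j(s)=M_{s,j}(B^-),\qquad T_j(t)=M_{t,j+1}(B^+).$$

After enlarging $C$, these sets have diameters at most $Ce^{-\kappa(j-s)}$ and $Ce^{-\kappa(t-j-1)}$. Moreover,

$$M_{t,s}\big(X\setminus S_j(s)\big)\subset T_j(t),\qquad M_{s,t}\big(X\setminus T_j(t)\big)\subset S_j(s), \tag{5}$$

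the two inclusions being equivalent.

Call a point *contracted at time $s$* if it has a neighborhood whose image under $M_{t,s}$ has diameter tending to zero as $t\to\infty$. By Eq. (5), every point outside $\overline{S_j(s)}$ is contracted. The diameters of these sets tend to zero as $j\to\infty$ through good times, so at most one point is not contracted.

At least one point is not contracted. Otherwise finitely many shrinking neighborhoods would cover the connected space $X$, and the diameter of $M_{t,s}X=X$ would tend to zero.

Call this unique point $b_s$. It depends only on the noise after time $s$, and $M_{t,s}b_s=b_t$. Reversing time defines a trajectory $a_t$ that depends only on the noise before $t$. For every good $j$ with $s\le j\le t-1$,

$$b_s\in\overline{S_j(s)},\qquad a_t\in\overline{T_j(t)}. \tag{6}$$

A compact set that misses $b_0$ also misses $S_j(0)$ for some good $j\geq 0$. Equations (5) and (6) then give the first half of (i), and the second half is symmetric.

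Thus all trajectories but one have the same future, and sensitivity to initial conditions is confined to a single point.

### B. Topological entropy

Fix $\varepsilon>0$ and an integer $L$ with $Ce^{-\kappa(L-1)}<\varepsilon$. Given a trajectory $x_t$, let $j$ be the last good time in $[0,n]$ at which $x_j\in B^-$, with $j=0$ if there is none. Let $j'$ be the first good time after $j$.

For $0\le t\le j-L$ we have $x_t\in S_j(t)$, so $x_t$ is within $\varepsilon$ of $b_t$. If $j'\le n$, then $x_{j'}\notin B^-$. Hence $x_t\in T_{j'}(t)$ is within $\varepsilon$ of $a_t$ for $t\ge j'+L$.

The trajectory is therefore determined to accuracy $2\varepsilon$ by $j$, except during a window of length $o(n)$. This bound on the window is uniform over trajectories. If $X$ is covered by $N_\varepsilon$ sets of diameter $\varepsilon$, then

$$s_n(2\varepsilon)\le(n+1)\,N_\varepsilon^{\,o(n)} .$$

This proves (ii).

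### C. Periodic orbits

Let $\Lambda$ be the mean of $\log\max(\|DM_{1,0}\|_\infty,\|DM_{0,1}\|_\infty)$. Choose $\eta\in(0,1/2)$ with $\Lambda\eta<\kappa(1-\eta)$. Let $V^-$ and $V^+$ be the closed balls of radius $n^{-3}$ around $b_0$ and $a_n$.

For large $n$ there is a good time $j=\eta n+o(n)$. By Eq. (6), $S_j(0)\subset V^-$ and $T_j(n)\subset V^+$. So $M_{n,0}$ maps $X\setminus V^-$ into $V^+$. By the law of large numbers and Eq. (4), its derivative there is at most

$$\exp\big[\Lambda\eta n-\kappa(1-\eta)n+o(n)\big]<\tfrac12 .$$

A good time near $(1-\eta)n$ shows in the same way that $M_{0,n}$ maps $X\setminus V^+$ into $V^-$, with derivative below $1/2$.

The two balls are disjoint for large $n$. To see this, let $y$ be the center of $B^-$. The points $a_{n-1}$ and $M_{0,i}(y)$, $0\le i<n$, depend only on the noise before time $n-1$. Given that noise, $a_n$ has a bounded density. Hence

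$$P\Big(\min_{0\le i<n}d\big(a_n,M_{0,i}(y)\big)\le3n^{-3}\Big)=O(n^{1-3D}),$$

which is summable. Since $b_0$ is exponentially close to $M_{0,j}(y)$, the Borel–Cantelli lemma gives $d(a_n,b_0)>2n^{-3}$ eventually.

Now $M_{n,0}$ is a contraction of $V^+$ into itself, and its inverse is a contraction of $V^-$ into itself. Each ball contains exactly one fixed point, and any fixed point outside $V^-$ lies in $V^+$. This proves (iii) and completes the proof of Theorem 1. ∎

### D. The weak-noise limit

Both exponents can be negative even when $F$ is chaotic.

**Theorem 2.** *Suppose that each of $F$ and $-F$ has finitely many hyperbolic attracting equilibria whose basins have a dense union in $S^D$. For every collapsing noise there is $\Theta_0>0$ such that (i)–(iii) hold for all $0<\Theta<\Theta_0$.*

Nothing is assumed about the rest of the dynamics, which may contain horseshoes of arbitrarily large entropy.

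*Proof.* Choose a time $\tau$ and a union $O$ of small balls around the sinks such that $\varphi_\tau(\bar O)\subset O$ and $\|D\varphi_\tau\|\le1/2$ on $O$. The large deviation upper bound gives $c>0$ with $P_x(x_\tau\notin O)\le e^{-c/\Theta}$ for $x\in O$ and small $\Theta$.

The basins are dense and the noise is elliptic. So every point can be steered into a basin with arbitrarily small action, after which the flow carries it into $O$. By compactness and the large deviation lower bound, there is an integer $l$ such that $P_x(x_{l\tau}\in O)\ge e^{-c/2\Theta}$ for all $x$ and small $\Theta$.

In the stationary state, the fluxes into and out of $O$ over the time $l\tau$ are equal. Therefore

$$\nu(X\setminus O)\,e^{-c/2\Theta}\le l\,e^{-c/\Theta},$$

and $\nu(O)\to1$. By subadditivity, Jensen's inequality and (d),

$$\lambda^+\le\frac1\tau\int\log\big\langle\|DM_{\tau,0}(x)\|\big\rangle\,d\nu(x)\le-\frac{\log2}{\tau}+o(1).$$

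The same argument applies to $-F$, and Theorem 1 finishes the proof. ∎

The horseshoe is still visible during the long quiet stretches of the noise. However, a trajectory can follow it in only one interval between good times, up to a bounded margin. The numbers of itineraries in successive intervals therefore add instead of multiplying.

## III. TOPOLOGICAL SUPERSYMMETRY BREAKING

We now show that TSB can outlive all of these features.

**Theorem 3.** *There are a smooth vector field $F$ and a collapsing noise on $S^3$, both independent of $\Theta$, with the following properties. The flow of $F$ has topological entropy $\log2$ and a transitive horseshoe with dense periodic orbits. For all small $\Theta>0$, properties (i)–(iii) of Theorem 1 hold. Nevertheless,*

$$\liminf_{\Theta\to0}\Gamma\ge\log2 .$$

### A. The model

Let $u_0=1/8$ and $u_1=5/8$. By the disc theorem [21], there is a diffeomorphism $f$ of the plane, isotopic to the identity, that equals

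$$A_i(x,y)=\big(4(x-u_i),\ y/4+u_i\big)$$

near the rectangle $[u_i,u_i+1/4]\times[0,1]$, for $i=0,1$. The points that never leave the two rectangles form a full shift on two symbols.

The mapping torus, defined by $(p,z+1)\sim(f(p),z)$, is an open solid torus. We embed it in $S^3$. The field $F_0=\partial_z$ has the suspended horseshoe $K$ as an isolated invariant set. Near $K$, the fields

$$e_1=4^{-z}\partial_x,\qquad e_2=4^{z}\partial_y,\qquad e_3=\partial_z$$

respect the gluing. This frame is the one used in the dynamo model of Ref. [22].

We extend $F_0$ by means of a Lyapunov function, in the manner of Conley's theory [23]. Let $\rho\ge0$ be smooth and vanish exactly on a compact isolating neighborhood of $K$. With $\varphi^0$ the flow of $F_0$, set

$$U(q)=-\sum_{r\in\mathbb Q}\epsilon_r\int_0^r\rho(\varphi^0_tq)\,dt,$$

where the $\epsilon_r>0$ are small enough for convergence in $C^\infty$. Then $U=0$ on $K$. In the isolating neighborhood, $F_0U=-\sum_r\epsilon_r\rho\circ\varphi^0_r$, which is negative off $K$.

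Extend $U$ from a smaller neighborhood to all of $S^3$, so that its critical points outside $K$ are nondegenerate and finite in number. Take a metric that is Euclidean in Morse charts around them. Put

$$F=\chi F_0-(1-\chi)\nabla U,$$

where the cutoff $\chi$ equals one near $K$ and is supported in that smaller neighborhood.

Let $R$ be the union of $K$ and these critical points. The function $U$ decreases strictly along the flow off $R$ and takes finitely many values on $R$. Hence $R$ is the chain recurrent set, and the entropy is $\log2$. The stable sets of $K$ and of the equilibria that are not sinks have measure zero, and likewise in reversed time. So $F$ satisfies the hypothesis of Theorem 2.

Near each critical point, let $e_1,e_2,e_3$ be the coordinate fields. Cut these three fields off away from $R$. Then obtain ellipticity by adding fields that vanish on a small closed neighborhood $\mathcal N$ of $R$.

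It remains to make the noise collapsing without changing it on $\mathcal N$. By transitivity, we can write $N=\sum_iN_i$ so that the support of each $N_i$ is moved off $\mathcal N$ by some $g_i\in\mathcal G$. Add the fields $(g_i)_*N_i$ to the noise. The new group contains the flows of the $N_i$, and hence that of $N$ by Trotter's formula. Theorem 2 now gives (i)–(iii).

### B. The dynamical partition function

Let $T=\langle M_{1,0}^*\rangle$ act on square-integrable one-forms. Its transpose under the wedge pairing is $e^{-\hat H}$ on two-forms. Hence its spectral radius $r$ satisfies $\log r\le\Gamma$. We bound $r$ from below through $\operatorname{Tr}T^n$, with

$$n=\lceil\log^2\Theta\rceil .$$

Let $T_{\mathcal A}$ be the part of the average coming from an event $\mathcal A(x)$. By the Cauchy–Schwarz inequality and (d),

$$|T_{\mathcal A}\psi(x)|\le C\Theta^{-3/4}P(\mathcal A(x))^{1/4}\|\psi\|_{L^2}.$$

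So the Hilbert–Schmidt norm of $T_{\mathcal A}$ is at most $C\Theta^{-3/4}\sup_xP(\mathcal A(x))^{1/4}$.

Fix a small $\delta>0$. Let $G$ be the part of $T$ coming from paths with $d(x_t,\varphi_tx_0)\le\delta$ for $0\le t\le1$. By large deviations, $\|T-G\|_{HS}\le e^{-c/\Theta}$ for some $c>0$ and small $\Theta$. Replacing the factors one at a time gives

$$|\operatorname{Tr}T^n-\operatorname{Tr}G^n|\le n\,e^{-c/\Theta}\,(C\Theta^{-3/4})^{n-1}\longrightarrow0. \tag{7}$$

The trace of $G^n$ is the integral of $\operatorname{tr}[G(q_0,q_1)\cdots G(q_{n-1},q_0)]$. Only periodic $\delta$-pseudo-orbits of $\varphi_1$ contribute. For small $\delta$, each of them stays close to $K$ or to a single equilibrium, and the paths involved stay in $\mathcal N$.

Near an equilibrium, $DM_{1,0}$ is a constant positive diagonal matrix. Near $K$, Eq. (1) reads

$$dx=(2\Theta)^{1/2}4^{-z}dW^1,\quad dy=(2\Theta)^{1/2}4^{z}dW^2,\quad dz=dt+(2\Theta)^{1/2}dW^3 . \tag{8}$$

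In the frame $e_1,e_2,e_3$, the matrix $DM_{1,0}$ is then upper triangular, with diagonal $(4^{\Delta z},4^{-\Delta z},1)$, where $\Delta z$ is the increment of $z$. Hence *every contribution to the trace is nonnegative*. We may keep only the first diagonal entry, and only some of the loops.

For each word $w\in\{0,1\}^n$, let $p_w=(x_w,y_w)$ be the corresponding fixed point of $f^n$. We keep the loops that start at a height $z_0\in[1/4,3/4]$ and remain within $\delta'$ of the orbit of $(p_w,z_0)$. For a small fixed $\delta'$, these loops are counted by $G$, and different words give disjoint sets of loops.

Unroll a tube around this orbit into $\mathbb R^2\times\mathbb R$, where Eq. (8) holds throughout. Write $p_t=p_0+\xi_t$. The loop closes when

$$z_n=z_0+n,\qquad A_w(p_0+\xi_n)=p_0,$$

where $A_w$ is affine with linear part $\operatorname{diag}(4^n,4^{-n})$.

The first condition contributes the density $(4\pi\Theta n)^{-1/2}$ and turns $W^3$ into a Brownian bridge. Given $W^3$, the increments of $\xi$ are Gaussian, with a law that does not depend on $p_0$. Changing variables from $p_0,\dots,p_{n-1}$ to these increments contributes $|\det(1-DA_w)|^{-1}\ge4^{-n}$. The first diagonal entries multiply to $4^n$. So the word $w$ contributes at least

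$$(4\pi\Theta n)^{-1/2}\int_{1/4}^{3/4}P_w(z_0)\,dz_0, \tag{9}$$

where $P_w$ is the probability that the closed loop stays in the tube.

Solving the closing condition gives

$$x_t-x_w=-(\xi^1_n-\xi^1_t)-\frac{\xi^1_n}{4^n-1},\qquad y_t-y_w=\xi^2_t+\frac{\xi^2_n}{4^n-1}.$$

The displacement of the loop from the orbit is measured by $4^t(x_t-x_w)$, by $4^{-t}(y_t-y_w)$ and by $(2\Theta)^{1/2}W^3_t$. The supremum of the last quantity over $[0,n]$ has second moment $O(n\Theta)$. When that supremum is at most one, Eq. (8) and Doob's inequality show that the suprema of the first two over any unit interval have second moment $O(\Theta)$. Hence $P_w=1-O(n\Theta)\to1$, uniformly in $w$ and $z_0$.

Summing Eq. (9) over the $2^n$ words and using Eq. (7), we find $\operatorname{Tr}T^n\ge2^n$ for small $\Theta$. On the other hand, Lidskii's theorem and Weyl's inequality [24] give

$$\operatorname{Tr}T^n\le r^{\,n-2}\|T\|_{HS}^2\le C\Theta^{-3/2}r^{\,n-2}.$$

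Since $n/\log(1/\Theta)\to\infty$, we obtain $\liminf\log r\ge\log2$. This proves Theorem 3. ∎

## IV. OTHER PHASE SPACES

The collapse of Section II uses the fact that a punctured sphere is a ball. When it is topologically obstructed, rare noise events can have the opposite effect, even on simply connected manifolds.

**Theorem 4.** *Let $X$ contain embedded spheres $\Sigma$ and $\Sigma'$, of dimensions $D-k\ge2$ and $k\ge2$, whose intersection number is nonzero (modulo two, or as an integer if $X$ is oriented). There are finitely many vector fields $v_i$ with the following property. If $\mathcal G$ contains their flows, then $h>0$ for every $F$ and $\Theta$ with $\lambda^\pm\ne0$.*

Examples are $S^k\times S^{D-k}$, $\mathbb{CP}^2$, and their connected sums with arbitrary closed manifolds. It again suffices to add the $v_i$ to the noise with arbitrarily small amplitudes. By Eq. (2), we may assume that $\lambda^\pm<0$.

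### A. A folding map

Fix small balls $B_0^-$ and $B_0^+$, centered on $\Sigma$ and $\Sigma'$, and a ball $B_1$ concentric with $B_0^-$ and of half its radius.

Removing a small disc inside $B_1$ from $\Sigma$ and thickening the rest gives a box $Q=I^{D-k}\times I^k$, a product of discs, with $\partial I^{D-k}\times I^k\subset B_1$. Choose three disjoint discs $\Delta_i\subset I^k$, and put

$$Q_i=I^{D-k}\times\Delta_i,\qquad \partial_hQ_i=I^{D-k}\times\partial\Delta_i .$$

A $k$-cycle $\zeta$ that avoids $B_1$ meets $\partial Q_i$ only in $\partial_hQ_i$. Its part in $Q_i$ represents $\pm(\zeta\cdot\Sigma)$ times the generator of $H_k(Q_i,\partial_hQ_i)$.

Similarly, thickening $\Sigma'$ minus a small disc gives a box $I^{D-k}\times I^k$ with $I^{D-k}\times\partial I^k\subset B_0^+$. Each of its $k$-dimensional slices represents $[\Sigma']$ in $H_k(X,B_0^+)\cong H_k(X)$. Choose three disjoint sub-boxes $Q_i'=\Delta_i'\times I^k$ in it.

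By the disc theorem [21], some $g$ isotopic to the identity maps each $Q_i$ onto $Q_i'$ and respects the product structures. It sends $\partial_hQ_i$ into $B_0^+$, and sends the generator to $\pm[\Sigma']$. These two properties are open in the uniform topology. By discretizing the isotopy, we may therefore replace $g$ with a finite product of flows. The $v_i$ are the generators of these flows, together with two fields that contract $\overline{B_0^\pm}$ to their centers.

Now choose $u_\pm\in\mathcal G$, isotopic to the identity, with $u_-\varphi_1(B^-)\supset\overline{B_0^-}$ and $u_+(\overline{B_0^+})\subset B^+$. Replace $\Sigma$, $Q$, $Q_i$ and $B_1$ by their preimages under $u_-\varphi_1$, so that $\overline{B_1}\subset B^-$. Let $\mathcal U$ be a small uniform neighborhood of $u_+gu_-\varphi_1$. It has positive probability by (c). Each of its elements sends $\partial_hQ_i$ into $B^+$ and the generator to $\pm[\Sigma']$. We define good times with this $\mathcal U$.

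### B. Positive topological entropy

Fix a typical realization. There is a sphere $Z$, isotopic to $\Sigma'$, such that $M_{j,0}Z$ misses $B^-$ at all large good times $j$. To find it, displace $\Sigma'$ by the flows of the $e_a$ for small times. By Eq. (3), the set $M_{0,j}(B^-)$ has diameter $O(e^{-\kappa j})$. The displacements for which the sphere meets it therefore have measure $O(e^{-\kappa(D-k)j})$, and the Borel–Cantelli lemma applies.

Choose $\delta>0$ so small that a ball of radius $\delta$ is a disc, meets at most one $Q_i$, and cannot meet both $B_1$ and $X\setminus B^-$. Select large good times $j_1<j_2<\cdots$ of positive lower density, spaced so widely that $M_{j_{l+1},j_l+1}(B^+)$ has diameter below $\delta$. This is possible by Eq. (4).

A *branch* at time $j_l$ is a $k$-chain in $M_{j_l,0}Z$ with two properties. Its boundary lies in a ball $\beta$ of radius $\delta$. When closed up inside $\beta$, it has nonzero intersection number with $\Sigma$. The sphere $M_{j_1,0}Z$ is a branch.

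Every branch produces two branches at the next selected time. The branch avoids $B^-$. So either it has no boundary or $\beta$ misses $B_1$, and in both cases the closed-up cycle $\zeta$ avoids $B_1$. At least two of the boxes $Q_i$ miss $\beta$, and in those boxes $\zeta$ coincides with the branch. Cut out these two parts, after an arbitrarily small change of the $\Delta_i$ to ensure transversality.

At time $j_l+1$, each part has its boundary in $B^+$ and represents $\pm(\zeta\cdot\Sigma)[\Sigma']$. At time $j_{l+1}$, the image of $B^+$ lies in a ball of radius $\delta$, and the intersection number with $\Sigma$ is

$$\pm(\zeta\cdot\Sigma)(\Sigma'\cdot\Sigma)\ne0 .$$

Both parts are therefore branches.

After $l$ steps there are $2^l$ nonempty branches. Trajectories taken from two different ones lie in different boxes $Q_i$ at one of the times $j_1,\dots,j_l$, and these boxes are a fixed distance apart. Since the times $j_l$ have positive lower density, $h>0$. ∎

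## CONCLUSIONS

Reference [4] argued that set-theoretic chaos becomes trivial when the noise is allowed to vary. We have shown that it remains a nontrivial property when the realization is fixed, and we have determined when its entropy is positive on spheres. There, for collapsing noise and nonzero exponents, it is positive exactly when there is a butterfly effect in one of the two directions of time. On manifolds with a pair of intersecting complementary spheres, it is positive even without one.

Theorem 3 gives a rigorous and stronger form of the main conclusion of Ref. [4]. Arbitrarily weak noise can remove the entropy, the mixing and all but two of the periodic orbits from almost every realization, while the supersymmetry remains broken. The same theorem limits the interpretation of TSB. It is a property of the noise average, and does not imply that any typical realization is chaotic.

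Two questions remain open here. We have not treated the critical cases in which one exponent vanishes and the other is nonpositive. We also have not shown that sufficiently rich noise forces positive entropy on every closed manifold that is not a homotopy sphere. For instance, $\mathbb{CP}^3$ is not covered by Theorem 4.
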